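\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CS}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MX}{\mathcal{X}}
\newcommand{\B}{\beta}

\begin{document}

\title[Removing a sheet]{Covering moves in degree four:\\ how to remove a sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M12; Secondary 57K10}
\keywords{branched covering, covering move, colored link, $3$-manifold}

\begin{abstract}
We give a short proof of Apostolakis's theorems on moves between simple
$4$-sheeted branched coverings of $S^3$, in the stronger form due to Bobtcheva
and Piergallini: two local moves suffice in every degree $d\geq4$. An
elementary argument on the link diagram removes sheets one at a time, until
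Piergallini's theorem on $3$-sheeted coverings applies.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Every closed oriented $3$-manifold is a simple branched covering of $S^3$
(\cite{H}, \cite{M1}), and so can be drawn as a link diagram colored by
transpositions. Two local moves, $\MM$ and $\MP$, change the diagram without
changing the manifold. The following question goes back to Montesinos \cite{M2}:

\begin{center}
\textit{Do these moves connect any two colored diagrams of the same manifold?}
\end{center}

Piergallini (\cite{P1}, \cite{P2}) showed that for coverings of degree $3$ they
do, once a trivial fourth sheet is added. Apostolakis treated degree $4$
(\cite[Theorems 4.2.1 and 4.2.2]{A1}; see also \cite{A2}). He proved that $\MM$,
$\MP$ and three non-local moves suffice, and that $\MM$ and $\MP$ suffice once a
fifth sheet is added. We derive both of his theorems from two statements.

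Theorem~\ref{remove} says that $\MM$ and $\MP$ turn any covering of degree
$d\geq4$ into a covering of degree $d-1$ with a trivial sheet added.

Theorem~\ref{main}, which follows at once, says that $\MM$ and $\MP$ alone
suffice in every degree $d\geq4$.

These statements, which answer the questions at the end of \cite{A1}, are
known; our contribution is the proof. Apostolakis extends Piergallini's
argument by computing generators for the liftable braids of degree $4$ and for
the kernel of the lifting homomorphism. Mukherjea \cite{Mu} follows that route
in all degrees, starting from the generators found by Wajnryb and
Wi\'sniowska-Wajnryb, and recovers Theorem~\ref{main}. That theorem was first
proved by Bobtcheva and Piergallini \cite[Theorem 3]{BP}, independently of
\cite{P1} and \cite{P2}, by translating the Kirby calculus of $4$-dimensional
$2$-handlebodies into moves on ribbon surfaces.

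The proof below takes Piergallini's degree $3$ theorem as given. The passage to
higher degree, which is the subject of \cite{A1} and \cite{Mu}, is reduced to
one lemma about diagrams and a short argument about maps drawn on the
$2$-sphere. It needs no plats, liftable braid groups, ribbon surfaces or Kirby
calculus.

The closest earlier argument is in \cite{BP}, where Theorem~\ref{remove} is
implicit: the link is first made to bound a colored ribbon surface in $B^4$,
and the degree of that surface is then lowered by ribbon moves. From there we
take the plan of first clearing away one label and then spreading a disc over
the diagram. The belt of Lemma~\ref{belt}, and the trick of sweeping a circle
across a link by $\MP$ moves, come from \cite{P2} and \cite{A1}. Our labelling
of regions is a shadow coloring of the kind used in quandle theory \cite{CKS}.

Section~\ref{prelim} fixes conventions, and Section~\ref{three} states
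Piergallini's theorem. Section~\ref{removing} removes a sheet.
Section~\ref{moves} deduces the theorems on moves, and Section~\ref{questions}
lists two questions.

\section{Preliminaries}\label{prelim}

We work in the PL category. Represented $3$-manifolds are closed, connected and
oriented, and are compared up to orientation-preserving homeomorphism.

\subsection{Colored links}
A \emph{$d$-colored link} is a link $L\subset S^3$ with a transitive
representation $\pi_1(S^3\setminus L)\to\CS_d$ taking meridians to
transpositions. It determines a simple branched covering $M(L)\to S^3$, and is
said to \emph{represent} $M(L)$. For $d=3$ and $d=4$ one speaks of
\emph{tricolored} and \emph{bi-tricolored} links. Isotopies carry the coloring
along. Since the representation is onto, any renumbering of the sheets can be
achieved by an isotopy.

Regard $S^3$ as the suspension of an equatorial sphere $S^2$, with a top and a
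bottom pole off $L$. The suspension arcs are called \emph{verticals}.
Projecting along them gives a diagram on $S^2$, viewed from the top. The
crossings cut the diagram into \emph{edges}, and the diagram cuts $S^2$ into
\emph{regions}. We number the sheets over the top pole. Two verticals, one on
each side of an edge, form a meridian, whose monodromy is the \emph{color} of
the edge. A strand colored $t$ becomes $sts$ on passing under one colored $s$.

We shall often pull a \emph{finger} out of an edge, along an arc in $S^2$, over
everything in its way. This is an isotopy. The finger has the color of the
edge, and no color changes outside it.

\subsection{The local moves}
Braids are read downward, with strands numbered from $0$. In the generator
$\B_i$ strand $i$ crosses over strand $i+1$. Let $i,j,k,l$ be distinct.
\begin{itemize}
\item Move $\MM$ inserts or deletes three half twists between strands with
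\emph{intersecting} colors $(ij)$, $(jk)$.
\item Move $\MP$ changes a crossing between strands with \emph{disjoint} colors
$(ij)$, $(kl)$.
\end{itemize}
Each move takes place in a ball whose preimage is a union of balls both before
and after, so it preserves $M(L)$. We call $L$ and $L'$ \emph{equivalent}, and
write $L\sim L'$, if they are related by isotopies and these two moves.

\begin{lem}\label{belt}
Let $a$ and $c$ be intersecting transpositions. The two tangles in
Figure~\ref{fig:belt} are equivalent. The circle $K$, called the \emph{belt},
passes under the ends colored $a$ and over the ends colored $c$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,over/.style={preaction={draw=white,line width=6pt}}]
\draw (0,2.4)--(0,2) arc (180:360:0.5) --(1,2.4);
\draw (0,0)--(0,0.4) arc (180:0:0.5) --(1,0);
\node[above] at (0,2.4) {$a$}; \node[above] at (1,2.4) {$a$};
\node[below] at (0,0) {$c$};   \node[below] at (1,0) {$c$};
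\node at (2.3,1.2) {$\sim$};
\begin{scope}[xshift=4.5cm]
\draw (1.5,1.2) arc (0:180:1 and 0.5);
\draw[over] (0,2.4)--(0,0);
\draw[over] (1,2.4)--(1,0);
\draw[over] (-0.5,1.2) arc (180:360:1 and 0.5);
\node[above] at (0,2.4) {$a$}; \node[above] at (1,2.4) {$a$};
\node[below] at (0,0) {$c$};   \node[below] at (1,0) {$c$};
\node[left] at (-0.5,1.2) {$K$}; \node[right] at (1.5,1.2) {$aca$};
\end{scope}
\end{tikzpicture}
\caption{Creating a belt}\label{fig:belt}
\end{figure}

\begin{proof}
Push the arc colored $c$ over the other one by a second Reidemeister move. The
tangle now consists of a cap, below which four strands are colored $a,c,c,a$,
then the braid $\B_0^{-1}\B_2$, then a cup joining the middle strands. Two
$\MM$ moves change the braid to $\B_0^{2}\B_2^{-2}$. The middle strands close up
to $K$, and we have the right-hand picture.
\end{proof}

\subsection{Adding a trivial sheet}
If $L$ is $d$-colored, let $L^+$ be $L$ together with a split unknot colored
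$(j\ \,d{+}1)$. This takes the connected sum of the covering space with $S^3$,
so $M(L^+)=M(L)$. By transitivity the choice of $j\leq d$ does not affect the
isotopy class of $L^+$. Moves can be performed away from the unknot, so
$L_0\sim L_1$ implies $L_0^+\sim L_1^+$.

\section{The $3$-sheeted case}\label{three}

The following is the one result on covering moves that we use without proof.

\begin{thm}[Piergallini {\cite[Theorem A]{P2}}]\label{pier}
If two tricolored links $T_0$ and $T_1$ represent the same manifold, then
$T_0^+\sim T_1^+$.
\end{thm}

In \cite{P2} the moves $\MM$ and $\MP$ are called $C^{\pm}$ and $N^{\pm}$.

\section{Four or more sheets I: Removing a sheet}\label{removing}

In this section $L$ is a $d$-colored link with $d\geq4$. A color, or an edge of
that color, is \emph{dark} if it moves $d$ and \emph{light} otherwise. Our aim
is to make everything light except for one split unknot.

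\subsection{The shadow}
Call the $d$ points over the bottom pole \emph{labels}. The isotopies and moves
used below avoid the poles, so sheets and labels keep their names.

\begin{defn}
The \emph{shadow} of a point in a region is the label reached by lifting its
vertical, starting from the sheet $d$. A subset of $S^2$ \emph{sees} the labels
that occur as shadows of its points.
\end{defn}

The shadow is constant on each region, and it changes across an edge exactly
when the edge is dark. Pulling a light finger does not alter it. The dark edges
form a graph $\Gamma\subset S^2$ whose faces carry labels, different on the two
sides of every edge. If all four edges at a crossing are dark, then they have
the same color, and opposite corners have the same shadow. So, ignoring points
of valence two, a vertex of $\Gamma$ is either trivalent with three labels
around it, or four-valent with two.

Call a diagram \emph{full} if every light color occurs in it. \emph{Every
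colored link has a full diagram.} Indeed, if $s$ and $t$ occur, pulling a finger
colored $s$ across an edge colored $t$ makes $sts$ occur, and no color is lost.
Since the colors generate $\CS_d$, we obtain all transpositions in this way.

\subsection{Painting a disc}
Discs in $S^2$ are always closed and in general position with respect to the
diagram.

\begin{lem}\label{paint}
Let $L$ have a full diagram. Suppose that a disc $U\subset S^2$ sees at least
two labels, but does not see the label $k$. Then $L$ is equivalent to a link
with a full diagram whose shadow is $k$ on $U$ and is unchanged outside $U$.
\end{lem}

We refer to this operation as \emph{painting} $U$ with $k$.

\begin{proof}
First pull a finger of each light color out of $U$. The colors there will
survive, so the diagram will remain full. From now on we consider only edges and
crossings in a small neighborhood of $U$.

Call an edge \emph{deep} if its meridian, based at the bottom pole, moves $k$.
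Consider a dark edge, colored $(i\,d)$, and a region $R$ next to it. Let $j$ be
the sheet from which the verticals through $R$ lift to paths ending at $k$. The
lifts from $d$ and from $i$ end at the shadows on the two sides of the edge, so
$j\neq i,d$. In particular, \emph{no edge is both dark and deep}.

Since $U$ sees two labels, it meets a dark edge $\varepsilon$. With $i$, $j$
and $R$ as above, pull a finger of the light color $(i\,j)$ until its tip faces
$\varepsilon$ across $R$, inside $U$. This tip is deep.

\smallskip
\noindent\textbf{Step 1: Separating dark from deep.}
At a crossing, the two edges of the upper strand are both dark or both light.
Symmetrically, the two edges of the lower strand are both deep or both not.

Suppose that the upper strand is dark and the lower one is deep. Name the sheets
at a point between the two strands, and let $a$ and $b$ be the monodromies of
the upper and lower strand at that point. Coming down from the top pole, the
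sheet $d$ arrives at one or the other letter of $a$, according to the side on
which we pass the upper strand. Coming up from the bottom pole, $k$ likewise
arrives at one or the other letter of $b$. The four choices of sides are the
four corners of the crossing, and none of them has shadow $k$. Hence $a$ and $b$
are disjoint, and we may change the crossing by $\MP$. The shadow is unaffected.
The new upper strand is deep, and therefore light.

Having changed all such crossings, we adjust heights without changing the
diagram. At each crossing,
\begin{itemize}
\item if the upper strand is dark, put both strands below the equator;
\item if the lower strand is deep, put both strands above the equator;
\item otherwise, let the equator pass between them.
\end{itemize}
No end of a dark edge is then above the equator, and no end of a deep edge is
below it. So we can put all dark edges below the equator and all deep edges
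above it. We also make $L$ transverse to the equator.

The cone on $U$ from the top pole now meets only light edges. Thus the sheet $d$
extends to an unbranched section $s_+$ of the covering over this cone. In the
same way, $k$ extends to an unbranched section $s_-$ over the cone on $U$ from
the bottom pole. Since $U$ does not see $k$, the sections $s_+$ and $s_-$ give
two disjoint lifts of the equatorial disc $U$.

\smallskip
\noindent\textbf{Step 2: Creating a belt.}
Apply Lemma~\ref{belt} to the tip of the finger and $\varepsilon$, with
$a=(i\,j)$ and $c=(i\,d)$. The belt $K$ passes under the finger, which is above
the equator, and over $\varepsilon$, which is below it. We may therefore take
$K$ to be a small circle in the equatorial disc $U$. Next to $R$ its color is
$(j\,d)$, so it exchanges the sheets $s_+$ and $s_-$. The two strands inside $K$
are light. Hence the shadow is $k$ everywhere inside $K$, and it is unchanged
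outside.

\smallskip
\noindent\textbf{Step 3: Widening the belt.}
Move $K$ across the equatorial annulus between it and $\partial U$. In the
covering, this amounts to cutting along the lifts $s_+$ and $s_-$ of the part
swept out, and regluing them crosswise. Thus at every moment $K$ exchanges the
sheets $s_+$ and $s_-$.

The moving circle runs into the rest of the link only at the finitely many
points where the link pierces the annulus. Both sections are unbranched at such
a point. So the monodromy of the strand there is disjoint from that of $K$, and
$K$ passes through it by a $\MP$ move.

At the end, a vertical through the annulus, lifted from the sheet $d$, follows
$s_+$ down to the equator and then follows $s_-$ to $k$. So the shadow is $k$ on
all of $U$. Nothing has happened to the verticals outside $U$.
\end{proof}

\subsection{Splitting off the last sheet}

\begin{thm}\label{remove}
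For $d\geq4$, every $d$-colored link is equivalent to $L_0^+$ for some
$(d-1)$-colored link $L_0$.
\end{thm}

\begin{proof}
Take a full diagram and fix a label $e$. Let $W\subset S^2$ be the closure of
the set of points with shadow $e$. By transitivity there is a dark edge, so
$W\neq S^2$.

We first make $W$ empty. \emph{Because $d\geq4$, a disc that sees $e$ and only
one or two other labels can be painted with a label it does not see.} Doing so
removes the disc from $W$, and the new vertices of $\Gamma$ are trivalent. We
use this in three ways.

\smallskip
(1) Paint a small disc around each four-valent vertex in $W$. Now $W$ is a
compact surface with boundary. The vertices of $\Gamma$ divide $\partial W$ into
\emph{sides}. Give each side the label of the face beyond it. Sides that meet at
a vertex have different labels.

(2) If a component of $W$ has two boundary circles, join them by an arc in $W$
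that avoids the vertices. A thin disc around this arc sees at most three labels.
Painting it lowers the number of boundary circles of $W$. Repeat until $W$ is a
disjoint union of discs.

(3) Let $Q$ be one of these discs. If $\partial Q$ has no vertices, a slightly
larger disc sees two labels, and we paint it. Otherwise fix a label $c\neq e$.
Suppose that $Q$ has a side $\sigma$ labelled $c$, and let $u$ and $v$ be the
labels of the sides at its two ends. If $u\neq v$, a small disc around the end
next to $v$ sees only $c,e,v$; paint it with $u$. In either case $\sigma$ now
lies between sides labelled $u$. A thin disc around $\sigma$ sees only $c,e,u$,
and we paint it with a fourth label. After this $Q$ is still a disc, with one
side labelled $c$ fewer. When no such side is left, paint a disc slightly larger
than $Q$ with $c$.

\smallskip
Once (3) has been applied to every component, $S^2$ does not see $e$. Let $U$ be
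the complement of a small open disc inside a region. It contains all the dark
edges, so it sees at least two labels. Paint $U$ with $e$.

The shadow is now $e$ on $U$ and a single other label off $U$. So $\Gamma$ is
the circle $\partial U$, the projection of the belt $K$, and every other
component is light. A strand that passes under $K$ is light on both sides of the
crossing, so its color is disjoint from that of $K$. By $\MP$ moves we can
therefore put $K$ beneath the rest of the link. It is then a split unknot with a
dark color. The rest of the link, $L_0$, carries all the light colors and no
others. Thus $L_0$ is $(d-1)$-colored, and we have reached $L_0^+$.
\end{proof}

\section{Four or more sheets II: Moves}\label{moves}

\subsection{The local moves suffice}

\begin{thm}\label{main}
Let $d\geq4$. Two $d$-colored links represent the same manifold if and only if
they are related by isotopy and the moves $\MM$ and $\MP$.
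\end{thm}

\begin{proof}
The moves preserve the manifold. Conversely, suppose that $M(L_0)=M(L_1)$. By
repeated use of Theorem~\ref{remove}, each $L_i$ is equivalent to a tricolored
link $T_i$ with $d-3$ trivial sheets added. Then $M(T_0)=M(T_1)$, so
$T_0^+\sim T_1^+$ by Theorem~\ref{pier}. Adding the remaining $d-4$ sheets gives
$L_0\sim L_1$.
\end{proof}

\subsection{The non-local moves}
To recover the statements of \cite{A1} exactly, we recall its three further
moves. Each applies to a bi-tricolored link near a horizontal sphere that cuts
the link into two tangles.

For moves II and V the strands meeting the sphere are colored
\[(12),(12),(14),(14),(23),(23),\dots,(23).\]
Move II inserts the braid $\B_2$. Move V inserts $\delta_4\B_4^{-1}$, where
\[\delta_4=\gamma^{-1}\B_4\gamma,\qquad
\gamma=\B_3\B_2\B_1^2\B_2\B_3^2\B_2\B_1 .\]
The braids $\B_2$, $\B_4$ and $\delta_4$ all preserve these colors.

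For move $\MX$ the strands are colored $(14),(14),(12),(12)$, followed by colors
in $\CS_3$. Just below the sphere, a circle colored $(14)$ surrounds strands $2$
and $3$. The move replaces it by a circle of the same color around strands $0$
to $3$.

\begin{cor}[Apostolakis]
For bi-tricolored links $L_0$ and $L_1$ the following are equivalent:
\begin{itemize}
\item[(a)] they represent the same manifold;
\item[(b)] they are related by isotopy and the moves $\MM$, $\MP$, $\MX$,
{\rm II} and {\rm V};
\item[(c)] after a trivial fifth sheet is added, they are related by isotopy and
the moves $\MM$ and $\MP$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem~\ref{main}, (a) implies (b) and (c). Clearly (c) implies (a). It
remains only to check that the three extra moves preserve the manifold.

For II and V, let $D$ be a disc in the horizontal sphere containing the points
$0,\dots,5$. Its preimage is a sphere with four holes. The holes in sheets $1$
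and $4$ are filled by discs lying over the complement of $D$, and filling them
gives an annulus $A$. The ray running to the right from the point $5$ to
$\partial D$ lifts, through the ramification point, to an arc $r$ joining the
two boundary circles of $A$.

Each of $\B_2$, $\B_4$, $\delta_4$ is a half twist about an arc in $D$ and
preserves the colors. So each lifts, up to isotopy, to the Dehn twist about the
closed curve lying over its arc (see \cite{BE}). For $\B_2$ this curve misses
$r$, so it bounds a disc in $A$. The arcs of $\B_4$ and $\delta_4$ meet the ray
only at their endpoint $5$, since $\gamma$ involves only the points $1,\dots,4$.
Their curves therefore cross $r$ once, and both are cores of $A$. Hence $\B_2$
and $\delta_4\B_4^{-1}$ lift to maps isotopic to the identity, and inserting
them does not change the manifold.

For $\MX$ we use a fifth sheet, as in \cite{A1}. On both sides of the move, add
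a small circle colored $(45)$ in the horizontal sphere. Widen it across the
strands $2,3,\dots$ by $\MP$ moves. It is then a belt around strands $0$ and
$1$, and Lemma~\ref{belt} replaces it and these strands by a cup and a cap. Push
the cap down past the level of the circle colored $(14)$. The two sides of the
move are now isotopic. Their colorings agree, because $(14)$ is the only
transposition that conjugates the color $(12)$ above that circle to the color
$(24)$ below it.
\end{proof}

\section{Some open questions}\label{questions}

\begin{itemize}
\item[\textbf{1.}] The proof above does not reprove Theorem~\ref{pier}, which
rests on a presentation of the mapping class group. Does that theorem have an
equally elementary proof?
\item[\textbf{2.}] For $d\geq5$, Theorem~\ref{main} shows that the link $L_0$ of
Theorem~\ref{remove} is unique up to equivalence. Can this be seen directly, by
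painting in one-parameter families of diagrams?
\end{itemize}

\end{document}
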